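\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}\newcommand{\GG}{\mathbb G}
\newcommand{\cO}{\mathcal O}\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\cM}{\mathcal M}\newcommand{\cK}{\mathcal K}\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\ns}{\mathrm{ns}}\newcommand{\spl}{\mathrm{sp}}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\hgt}{ht}
\newtheorem{thmx}{Theorem}\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}\newtheorem{example}[prop]{Example}

\title{CM points on the minimal regular models of non-split Cartan curves}
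\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Love, Studnia and Vonk computed the arithmetic intersection number of two Heegner divisors on $X_\ns^+(p^n)$ whose discriminants are fundamental, coprime, and inert at $p$. We compute it for any two distinct Galois orbits of CM points, with no condition on the discriminants or the level structures. For Heegner divisors the answer is a closed divisor sum. The other CM points specialise outside the smooth model at $p$. To treat them we determine the minimal regular model for all $p\ge5$ and $n\ge1$, extending the work of Edixhoven and Parent for $n=1$.
\end{abstract}

\maketitle

\section{Introduction}

Gross and Zagier \cite{GZ} factored the norm of a difference of singular moduli by reading it as an intersection number on the $j$-line over $\Z$. With Kohnen \cite{GKZ} they carried the computation over to $X_0(N)$. When a prime $p$ of the level is inert, the natural home of a CM point is the non-split Cartan curve $X_\ns^+(p^n)$, and such points can meet in the bad fibre. Love, Studnia and Vonk \cite{LSV} constructed a smooth affine model $\cX_\ns^+(p^n)$ over $\Z$ and proved a Gross--Zagier formula on it. Their formula has three hypotheses: the discriminants are fundamental, they are coprime, and the points are Heegner points, meaning that $p$ is inert and the level structure comes from the complex multiplication.

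We remove all three. A CM point that is not Heegner has no reduction at $p$ in the smooth model, so we first need a proper model.

For a supersingular $E/\overline\F_p$ put $R_E=\End(E)\otimes\Z_p$ and $r_E=|\Aut(E)|/2$. An \emph{order of level} $k\ge1$ is a subring $S=\cO+p^{k-1}R_E$, where $\cO\subset R_E$ is isomorphic to $\Z_{p^2}$. Under inclusion these orders form a tree with root $R_E$, in which each vertex has $p^2$ children. The isomorphism classes of pairs $(E,S)$ of level $k$ index the components of $\cX_\ns^+(p^k)_{\overline\F_p}$, see \cite[\S2.3]{LSV}.

\begin{thmx}\label{A}
Let $p\ge5$ and $n\ge1$. Over $W(\overline\F_p)$, the scheme $\cX_\ns^+(p^n)$ is open in a proper regular model $\cM$ without exceptional curves, whose special fibre is as follows.
\begin{enumerate}
\item[(a)] For $1\le k\le n$, each isomorphism class of pairs $(E,S)$ of level $k$ gives a rational component of multiplicity $p^{n-k}$.
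\item[(b)] The components of level one have a common point, where those attached to $E\not\simeq E'$ intersect with multiplicity $12/(r_Er_{E'})$.
\item[(c)] A component of level $k\ge2$ crosses its parent transversally at one point, unless $r_E>1$ and $\Aut(E)\subset S$. In that case the two are linked by a further $\PP^1$, of self-intersection $-r_E$ and multiplicity $p^{n-k}(p+1)/r_E$.
\end{enumerate}
There are no other components or intersections.
\end{thmx}

Thus $\cM$ is the minimal regular model, except that for $p^n=5,7$ the genus is zero and $\cM$ is the model $\PP^1$ of \cite[\S2.5]{LSV}. The case $n=1$ is due to Edixhoven--Parent \cite{EP}.

The second result holds on the mixed Cartan surface $\cX=\cX_{\rm Car}^+(N_\spl,N_\ns)$ of \cite[\S2.4]{LSV}, for any $N=N_\spl N_\ns$. A discriminant $\Delta<0$ is \emph{Heegner} if $(\frac\Delta\ell)$ is $1$ for $\ell\mid N_\spl$ and $-1$ for $\ell\mid N_\ns$. It then has a Heegner divisor $P_\Delta$, whose degree is the class number $h(\Delta)$. For two such discriminants put
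\[
J(\Delta_1,\Delta_2)=\sum_{\substack{t\in\Z,\ d,d'>0\\ t^2+4N^2dd'=\Delta_1\Delta_2}}\epsilon_{dd'}(d')\log d .
\]
Here $\epsilon_m$ is the multiplicative function on the divisors of $m$ given for $j\ge1$ by
\[
\epsilon_m(\ell^j)=\begin{cases}
(\frac{\Delta_i}{\ell})^j&\text{if $\ell\nmid\Delta_i$ for some $i$},\\
(\Delta_1,-m)_\ell&\text{if $\ell\mid\gcd(\Delta_1,\Delta_2)$ and $j=\ord_\ell m$},\\
0&\text{otherwise},
\end{cases}
\]
and $(\cdot,\cdot)_\ell$ is the Hilbert symbol. Put $c(a,b)=\sum_{f\mid\gcd(a,b)}f\mu(a/f)\mu(b/f)$, and extend the von Mangoldt function $\Lambda$ by zero to non-integers.

\begin{thmx}\label{B}
Let $\Delta_2<\Delta_1<0$ be any Heegner discriminants, whose orders have $w_2$ and $w_1$ units. On $\cX$,
\[
\langle P_{\Delta_1},P_{\Delta_2}\rangle=\frac{w_1w_2}{8}\sum_{a,b}c(a,b)\,J\Big(\frac{\Delta_1}{a^2},\frac{\Delta_2}{b^2}\Big)+h(\Delta_1)\,\Lambda\big(\sqrt{\Delta_2/\Delta_1}\big),
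\]
where $a,b\ge1$ are such that $\Delta_1/a^2$ and $\Delta_2/b^2$ are discriminants.
\end{thmx}

For coprime fundamental discriminants this is \cite[Theorems B and C]{LSV}.

\begin{example}
On $X_\ns^+(3)$ one finds $J(-16,-28)=\log(3^47^2)$, $J(-4,-28)=J(-16,-7)=\log 3^2$ and $J(-4,-7)=0$. Hence $\langle P_{-16},P_{-28}\rangle=\log7$. Similarly $\langle P_{-7},P_{-28}\rangle=\log5+\log2$. Both values appear in \cite[Table 1]{LSV}, where they were obtained from equations.
\end{example}

We now describe arbitrary CM points. Let $U=\prod U_\ell\subset\GL_2(\widehat\Z)$ be open and contain the scalars. A point of its modular curve is a pair $(E,\eta U)$, with $\eta$ a basis of the Tate module of $E$. For a discriminant $\Delta<0$, let $V_\ell(\Delta)$ be the set of trace zero $y\in M_2(\Q_\ell)$ such that $y^2=\Delta$ and $\gamma=(\Delta+y)/2$ lies in $M_2(\Z_\ell)$. Call $y$ \emph{primitive} if $\gamma$ is not scalar modulo $\ell$. Given subsets $\Omega_\ell\subset V_\ell(\Delta)$, stable under conjugation by $U_\ell$ and almost all equal to $V_\ell(\Delta)$, set
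\[
Z(\Omega)=\sum_{(E,\eta U)/\overline\Q}\frac{\#\{x\in\End(E):\eta^{-1}x\eta\in\prod_\ell\Omega_\ell\}}{|\Aut(E,\eta U)|}\,[E,\eta U].
\]
Call $Z(\Omega)$ \emph{irreducible} if each $\Omega_\ell$ is one orbit of primitive elements. By the theory of complex multiplication it is then a multiple of one Galois orbit, and every Galois orbit of CM points occurs.

Take two divisors $Z_i=Z(\Omega_i)$ with disjoint supports, and write $(y_1,y_2)=\frac12(y_1y_2+y_2y_1)$. For $t\in\Q_\ell$, let $\rho_\ell(t)$ be the number of $U_\ell$-orbits of non-commuting pairs in $\Omega_{1,\ell}\times\Omega_{2,\ell}$ with $(y_1,y_2)=t$. For a prime $q$ and an integer $t$ with $t^2<\Delta_1\Delta_2$, define
\[
M_q(t)=\prod_{\ell\ne q}\rho_\ell(t),\qquad
\nu_q(t,c)=\int_{\Q_q^\times}(1-c|u|_q)\,\rho_q(t+u)\,d^\times u,\qquad \nu_q(t)=\nu_q(t,0),
\]
where $\Z_q^\times$ has volume $1$. If $t^2=\Delta_1\Delta_2$, then $M_q(t)$ is instead the weighted class number of Lemma \ref{mass}. If moreover $q$ splits in $\Q(\sqrt{\Delta_1})$, we set $\nu_q(t,c)=\rho_q(t)/2$. Sums over $t$ run over the integers with $t^2\le\Delta_1\Delta_2$ and $M_q(t)\ne0$. For these $t$ the integrals reduce to finite sums, see Proposition \ref{ss}.

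On $X_\ns^+(p^n)$, an irreducible $Z(\Omega)$ has two invariants at $p$. Its \emph{depth} is the largest $k\le n$ such that, for $y\in\Omega_p$, the matrix $\gamma$ lies in the Cartan subalgebra modulo $p^k$. The Heegner points are those of depth $n$. If $p^a$ exactly divides the conductor of $\Delta$, we also put
\[
\theta=0,\qquad\theta=\frac{2}{p^a(p+1)},\qquad\theta=\frac1{p^{a+1}}
\]
according as $p$ is split, inert or ramified in $\Q(\sqrt\Delta)$. Finally, let $b(t)=\ord_p\frac{\Delta_1\Delta_2-t^2}4$, and let $\langle\ ,\ \rangle_q$ be the coefficient of $\log q$ in the intersection number.

\begin{thmx}\label{C}
Let $Z_1,Z_2$ be disjoint irreducible CM divisors on $X_\ns^+(p^n)$, of arbitrary discriminants and of depths $k_1,k_2$.
\begin{enumerate}
\item[(a)] For $q\ne p$ we have $\langle Z_1,Z_2\rangle_q=\frac12\sum_tM_q(t)\nu_q(t)$.
\item[(b)] On $\cX_\ns^+(p^n)$, the number $\langle Z_1,Z_2\rangle_p$ is zero unless $k_1=k_2=n$. It then equals $\frac12\sum_tM_p(t)\max\big(0,\frac{b(t)+1}2-n\big)$.
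\item[(c)] Let $p\ge5$. On $\cM$, the number $\langle Z_1,Z_2\rangle_p$ is zero unless $k_1=k_2=k$. It then equals
\[
\frac12\sum_{b(t)>2k}M_p(t)\,\nu_p(t,c_k)+\Xi_k,
\]
where, for $0<k<n$,
\begin{align*}
c_0&=\frac2{p+1},&\Xi_0&=\frac{12(1-\theta_1)(1-\theta_2)}{p^{2n-2}(p-1)^2}\deg Z_1\deg Z_2,\\
c_k&=\frac12+\frac{p^{2k}}{p+1},&\Xi_k&=-\sum_{(j_0,r)}\frac{r\deg_{j_0}Z_1\,\deg_{j_0}Z_2}{p^{2n-2k-2}(p+1)^2},\\
c_n&=\frac{1+p^{2n-1}}2,&\Xi_n&=0.
\end{align*}
Here $(j_0,r)\in\{(0,3),(1728,2)\}$, and $\deg_{j_0}Z$ is the degree of the part of $Z_{\overline\Q_p}$ on which $\ord_p(j-j_0)\ge r(k+1)$.
\end{enumerate}
\end{thmx}

Theorem \ref{B} and parts (a) and (b) include $p=2,3$. We do not determine the minimal regular model at those two primes, and we do not treat self-intersections or archimedean terms.

In level one, non-fundamental discriminants were studied by Lauter--Viray \cite{LV}. The local multiplicities in that case go back to Gross--Keating \cite{GK}, see also \cite{KRY}, so we claim nothing new for $N=1$. Intersections of Heegner divisors in prime level are computed and used in \cite{HLLMP}. Jaswal \cite{Jas} treats Hecke translates of Heegner divisors of coprime fundamental discriminants, and obtains the numbers $h_k$ of \S\ref{model} for $n\le2$ and $7\le p\equiv3\bmod4$.

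Our local tool, Proposition \ref{ss}, is a form of Qirui Li's formula for the Lubin--Tate tower \cite{Li}, see also \cite{HL,Dis}. We prove it by his method in \S\ref{km}, in the normalisation we need. Theorem \ref{B} is proved in \S\ref{heeg}. In \S\ref{model} we reverse the usual order of things and deduce the regular model from the intersection numbers: they determine the distances in its dual graph, and an inequality for the genus then forces the multiplicities. The proof of Theorem \ref{C} is completed in \S\ref{bad}.

\section{CM divisors on Katz--Mazur models}\label{km}

In this section $U$ is arbitrary, and we work on the normalisation $\cK_U$ of the $j$-line over $\Z$ in the modular curve. Away from the cusps it is locally a finite quotient of a regular scheme \cite[Theorem 5.1.1]{KM}. Intersection numbers are therefore defined by pulling back and dividing by the degree. Fix a prime $q$, and put $\F=\overline\F_q$ and $W=W(\F)$.

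\subsection{Local multiplicities}
Let $\GG$ be the $q$-divisible group of an elliptic curve over $\F$. Let $x\in\End(\GG)$ have trace zero and square $\Delta$, and let $\Omega\subset V_q(\Delta)$ be $U_q$-stable. Choose $s\geq 1$ with $K_s:=1+q^sM_2(\Z_q)\subset U_q$. On the deformation space of $\GG$ with Drinfeld level $q^s$, consider the points of characteristic zero where $x$ lifts and acts on the Tate module by a matrix in $\Omega$. Their closure is a reduced divisor $Z_s(x,\Omega)$. It is the pull-back of a divisor $Z(x,\Omega)$ at level $U_q$, under a map of degree $[U_q:K_s]$.

On the quadric of matrices $y=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$ with $y^2=\Delta$ we use the conjugation-invariant measure $dy=|da\wedge db/b|=|db\wedge dc/2a|$.

\begin{prop}\label{ss}
Let $\GG$ be supersingular and $t=(x_1,x_2)$. Suppose that $(y_1,y_2)\neq t$ on $\Omega_1\times\Omega_2$. The image under $u=(y_1,y_2)$ of the measure
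\begin{equation}\label{meas}
\frac{[\GL_2(\Z_q):U_q]}{|2|(1-q^{-1})(1-q^{-2})}\,dy_1\,dy_2\qquad\text{on }\Omega_1\times\Omega_2
\end{equation}
is $\rho_q(u)\,du/(1-q^{-1})$. The number $Z(x_1,\Omega_1)\cdot Z(x_2,\Omega_2)$ is the integral of the locally constant function $|t-(y_1,y_2)|^{-1}$ against \eqref{meas}. It therefore equals $\nu_q(t)$.
\end{prop}

\begin{proof}
\emph{The measure.} The fibres of $u$ with $u^2\ne\Delta_1\Delta_2$ are $\PGL_2$-torsors, by Skolem--Noether. We compare volume forms over $\overline\Q_q$, where we may take $y_1=\mathrm{diag}(\delta,-\delta)$. Conjugation by $1+\left(\begin{smallmatrix}g_1&g_2\\g_3&0\end{smallmatrix}\right)$ gives $db_1\wedge dc_1/2a_1=\pm2\delta\,dg_2\wedge dg_3$. With $y_1$ fixed we have $u=\delta a_2$, so $da_2\wedge db_2/b_2=\pm\delta^{-1}du\wedge dg_1$. Thus $dy_1dy_2=|2|\,du\,dg$, where $dg$ gives $\PGL_2(\Z_q)$ the volume $1-q^{-2}$. This proves the first claim.

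\emph{The components.} Drop the index $i$, and let $e$ be the ramification index of the field $F=\Q_q[x]$. Consider deformations $\cG$ with a basis $\eta_1,\eta_2$ of the Tate module, in which $x$ acts by a given matrix $y$. Such a $\cG$ is isogenous to the Lubin--Tate group $\cF$ of $F$, for one of the two embeddings of $F$. The embedding and $y$ determine $(\cG,\eta)$, and it remains to identify its reduction $F$-linearly with $\GG$. The square roots of $\Delta$ in $\End(\GG)$ form $2/e$ classes under $\Aut(\GG)$, represented by $\pm x$. So an identification exists for exactly $e$ of the embeddings, and it is unique up to $\cO_F^\times$. By Lubin--Tate theory all these choices are Galois conjugate over $W[1/q]$. Hence, at any level $K$, each $K$-orbit of matrices $y$ gives one prime divisor, of degree
\begin{equation}\label{deg}
e\,[\cO_F^\times:F^\times\cap K],
\end{equation}
where $F$ is embedded through $y$. This degree is proportional to the volume of the orbit.

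Write $\eta_1=z\eta_2$ with $z=\alpha+\beta x\in F$. Then $\alpha=a/b$ and $\beta=1/b$, so $dy=d\alpha\,d\beta/|\beta|^2$. Let $v_F$ be the volume of $\cO_F$ for $d\alpha\,d\beta$, and fix a generator $\xi$ of the Tate module of $\cF$. Since $\Omega$ is compact, there is one $r$ such that, for all $y\in\Omega$, the $F$-linear maps $\xi\mapsto q^r\eta_j$ define isogenies $\phi_j:\cF\to\cG$. They satisfy
\[
\phi_1=z\phi_2,\qquad\deg\phi_2=q^{2r}|\beta|/v_F .
\]
Let $W_s$ be the ring of integers of the field generated over $F\cdot W[1/q]$ by $\cF[q^s]$. The deformation $\cG$ and the $\phi_j$ are defined over some $W_{s_0}$ independent of $y$. The Drinfeld basis of level $q^s$ is $(\phi_1(\varpi),\phi_2(\varpi))$, where the torsion point $\varpi=\xi/q^{s+r}$ is a uniformiser of $W_{s+r}$. For $s\ge s_0$, let $C_y$ be the push-forward of $\mathrm{Spec}\,W_{s+r}$ to the deformation space. We claim that
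\begin{equation}\label{avg}
Z_s(x,\Omega)=q^{2s-2r}v_F\int_\Omega C_y\,dy .
\end{equation}
By \eqref{deg} this holds up to a constant, which we may compute on one orbit. Take $y$ with $\Z_qz+\Z_q=\cO_F$. Its $K_s$-orbit is $z+q^s\cO_F$, of volume $q^{-2s}/v_F$, and $C_y$ is $q^{2r}$ times a prime divisor. This gives \eqref{avg}.

\emph{The intersection.} The deformation ring $R_s$ is regular, and the coordinates of the Drinfeld basis generate its maximal ideal. Let $T=W^{(1)}_{s+r}\otimes_{R_s}W^{(2)}_{s+r}$. If $T$ has finite length, this length is $C_{y_1}\cdot C_{y_2}$, since both factors are Cohen--Macaulay. Modulo the $q^{2(s+r-s_0)}$-th power of its maximal ideal, $T$ agrees with
\[
\F[[\varpi_1,\varpi_2]]\big/\big(\phi^{(1)}_j(\varpi_1)-\phi_j^{(2)}(\varpi_2):j=1,2\big).
\]
This ring defines the kernel of a homomorphism $\cF_{1,\F}\times\cF_{2,\F}\to\GG^2$ of degree $\deg\phi_2^{(1)}\deg\phi_2^{(2)}\,|\mathrm{Nrd}(z_1-z_2)|^{-1}$. Now
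\[
\mathrm{Nrd}(z_1-z_2)=(\alpha_1-\alpha_2)^2-\beta_1^2\Delta_1-\beta_2^2\Delta_2+2\beta_1\beta_2t .
\]
The matrices $\alpha_i+\beta_iy_i$ have the same second column, so this expression vanishes when $t$ is replaced by $u$. It therefore equals $2\beta_1\beta_2(t-u)$, and the degree is
\[
q^{4r}\big/\big(v_{F_1}v_{F_2}|2(t-u)|\big).
\]
This is bounded independently of $s,y_1,y_2$. By Nakayama's lemma it is the length of $T$ for large $s$. Then \eqref{avg} gives $Z_s(x_1,\Omega_1)\cdot Z_s(x_2,\Omega_2)=q^{4s}\iint|2(t-u)|^{-1}dy_1dy_2$. Divide by $[U_q:K_s]$, using $[\GL_2(\Z_q):K_s]=q^{4s}(1-q^{-1})(1-q^{-2})$.
\end{proof}

Suppose next that $\Delta_1$ is a square in $\Q_q$ and $t^2=\Delta_1\Delta_2$. Put $\lambda=t/\Delta_1$. For a non-commuting pair with $(y_1,y_2)=t$, the matrix $y_2-\lambda y_1$ is a non-zero nilpotent orthogonal to $y_1$. Such pairs form two free $\PGL_2(\Q_q)$-orbits, distinguished by the eigenvalue $\pm\delta$ of $y_1$ on the common eigenline. Accordingly $\rho_q(t)=\rho^{\delta}+\rho^{-\delta}$.

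\begin{prop}\label{ordinary}
Let $\GG$ be ordinary, $x_2=\lambda x_1$ and $\lambda\Omega_1\cap\Omega_2=\emptyset$. If $x_1$ acts by $\delta$ on the connected part of $\GG$, then $Z(x_1,\Omega_1)\cdot Z(x_2,\Omega_2)=\rho^\delta$.
\end{prop}

\begin{proof}
A multiple of $x_1$ lifts exactly when the Serre--Tate parameter is a root of unity. The Tate modules of these deformations are the lattices $n_b\Z_q^2$ in $\Q_q(1)\oplus\Q_q=\Q_q^2$, where $n_b=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$, and the $x_i$ act diagonally. At level $q^s$ these points are thus the cosets $g\in\bigcup_bn_b\GL_2(\Z_q)/K_s$.

The complete local rings at this level are $W[\zeta_{q^s}][[Q-1]]$, with $Q$ a $q^s$-th root of the Serre--Tate parameter. The points in the residue disc of $g$ are the $n_bg$ with $b\in\Q_q/q^s\Z_q$. For $b\neq0$, the matrix $n_b$ multiplies $Q$ by a root of unity $\zeta$ of order $q^s|b|$, and $\ord_q(\zeta-1)$ is the $d^\times b$-volume of $b+q^s\Z_q$. So the intersection number at level $q^s$ is
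\[
\sum_g\int_{\Q_q^\times}1_{\Omega_1}(g^{-1}x_1g)\,1_{\Omega_2}(g^{-1}n_b^{-1}x_2n_bg)\,d^\times b .
\]
Substitute $g=\mathrm{diag}(b,1)g'$. By the Iwasawa decomposition, the result is $[U_q:K_s]$ times the number of $g'\in\PGL_2(\Q_q)/U_q$ that conjugate $(x_1,n_1^{-1}x_2n_1)$ into $\Omega_1\times\Omega_2$. This number is $\rho^\delta$.
\end{proof}

\subsection{The global formula}
Let $U^q=\prod_{\ell\neq q}U_\ell$. Consider quadruples $(E,\eta U^q,x_1,x_2)$ over $\F$, where $x_i\in\End(E)$ has matrix in $\Omega_{i,\ell}$ for all $\ell\ne q$. The integer $t=(x_1,x_2)$ satisfies $t^2\le\Delta_1\Delta_2$. If the inequality is strict, the $x_i$ generate the definite quaternion algebra $B_t=(\Delta_1,t^2-\Delta_1\Delta_2)$.

\begin{lemma}\label{mass}
The number $M_q(t)$ of quadruples with invariant $t$, weighted by $1/|\Aut|$, is as follows. If $t^2<\Delta_1\Delta_2$, it is $\prod_{\ell\ne q}\rho_\ell(t)$. If $t^2=\Delta_1\Delta_2$, it is $\deg Z(\Omega')/e$. Here $e$ is the ramification index of $q$ in $\Q(\sqrt{\Delta_1})$, the level is $U^q\GL_2(\Z_q)$, and
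\[
\Omega'_\ell=\Omega_{1,\ell}\cap(\Delta_1/t)\Omega_{2,\ell}\quad(\ell\ne q),\qquad
\Omega'_q=\{y\in V_q(\Delta_1):\Q_q[y]\cap M_2(\Z_q)\text{ is maximal}\}.
\]
\end{lemma}

\begin{proof}
In the first case both numbers vanish unless $B_t\simeq B_{q\infty}$. By Deuring's correspondence, the supersingular $(E,\eta U^q)$ then form the groupoid $B_t^\times\backslash(\Z\times\GL_2(\mathbb A_f^q)/U^q)$, where $B_t^\times$ acts on $\Z$ through $\ord_q\mathrm{Nrd}$. The pairs $(x_1,x_2)$ form one conjugacy class, with stabiliser $\Q^\times$. So there are $2\prod_{\ell\neq q}\rho_\ell(t)$ quadruples, each with automorphism group $\{\pm1\}$.

In the second case $x_2=(t/\Delta_1)x_1$. Each $(E,x_1)$ has exactly $e$ lifts whose endomorphism ring is maximal at $q$, namely its canonical lifts. These are the points counted by $Z(\Omega')$.
\end{proof}

\begin{prop}\label{global}
For every $U$ and every prime $q$, disjoint divisors $Z_i=Z(\Omega_i)$ satisfy
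\[
\langle Z_1,Z_2\rangle_q=\frac12\sum_tM_q(t)\nu_q(t)\qquad\text{on }\cK_U .
\]
\end{prop}

\begin{proof}
Replace $U^q$ by a principal congruence subgroup of level at least $3$, of index $\iota$. The resulting cover has degree $\iota/2$ and ramification index $|\Aut(E,\eta U)|/2$ above $(E,\eta U)$. By the Serre--Tate theorem, the pull-back of $Z_i$ is $\frac12\sum_{x_i}Z(x_i,\Omega_{i,q})$ above each elliptic curve over $\F$ with level structure prime to $q$. There are $\iota M_q(t)$ quadruples with invariant $t$ on the cover. So $t$ contributes $\frac12M_q(t)$ times their mean local multiplicity.

If $t^2<\Delta_1\Delta_2$, then $B_t$ is ramified at $q$, so $(y_1,y_2)\ne t$ and Proposition \ref{ss} applies. If $t^2=\Delta_1\Delta_2$ and $M_q(t)\neq0$, disjointness gives $\lambda\Omega_{1,q}\cap\Omega_{2,q}=\emptyset$. When $q$ does not split, $y_1^\perp$ is anisotropic, so again $(y_1,y_2)\ne t$. When $q$ splits we use Proposition \ref{ordinary}. The two signs of $\delta$ occur equally often, because $\delta$ is the action of $x_1$ on the Lie algebra of the canonical lift, and $\mathrm{Gal}(\overline\Q/\Q)$ permutes these lifts.
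\end{proof}

This proves Theorem \ref{C}(a). The same count applies to the other models below, with $\nu_q(t)$ replaced by the local multiplicity on that model.

\section{Heegner divisors on mixed Cartan curves}\label{heeg}

We now prove Theorem \ref{B}. Over $\Z[1/N_\ns]$ the surface $\cX$ is normal and finite over the affine $j$-line \cite[\S2.4]{LSV}, so Proposition \ref{global} applies there. We use two results of Gross \cite[Propositions 3.3 and 5.3]{Gro} on a supersingular $\GG$ with endomorphism ring $R$.
\begin{enumerate}
\item[(G1)] A subring $\cO\simeq\Z_{q^2}$ of $R$ lifts exactly along one $W$-section of the deformation space, and the endomorphism ring of this lift modulo $q^r$ is $\cO+q^{r-1}R$.
\item[(G2)] The deformation parameter of a quasi-canonical lift of conductor $q^a$, with $a\ge1$, is a uniformiser of its field of definition over $W[1/q]$.
\end{enumerate}

\subsection{The primes dividing $N_\ns$}
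The second half of the next proof is the argument of \cite[\S3.4]{LSV}.

\begin{prop}\label{smooth}
Let $p^n\,\|\,N_\ns$. A CM point has a reduction on $\cX$ at $p$ if and only if it has depth $n$ at $p$. The local multiplicity of two such points is $\max\big(0,\frac{b(t)+1}2-n\big)$.
\end{prop}

\begin{proof}
A point of depth $n$ extends, through the action of its CM order. Conversely, suppose that the Cartan algebra $A$ acts on $E[p^n]$ over the integers $\cO_L$ of a finite extension of $W[1/p]$. By flatness $\End_{\cO_L}(E[p^n])$ embeds in $M_2(\Z/p^n)=A\oplus A\sigma$, where $\sigma$ is an antilinear involution. If it were larger than $A$, it would contain $p^{n-1}\sigma$, which induces $\sigma$ on $E[p^n]/E[p^{n-1}]\simeq E[p]$. Then $M_2(\F_p)$ would act on the one-dimensional Lie algebra of $E[p]_{\F}$, which is absurd. So $\End(E)$ acts through $A$, and the depth is $n$.

Let $\gamma_i=(\Delta_i+x_i)/2$ and $\cO=\Z_p[\gamma_1]$. By (G1), two sections of depth $n$ agree modulo $p^r$ if and only if $\gamma_2\in\cO+p^n(\cO+p^{r-1}R)$. Write $\gamma_2=\alpha+\beta\Pi$ with $\alpha,\beta\in\cO$ and $\Pi$ an antilinear uniformiser. Then $b(t)=2\ord_p\beta+1$, so the condition is $b(t)\ge2(n+r)-1$.
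\end{proof}

This proves Theorem \ref{C}(b).

\subsection{The local factors}
Let $\Omega_{i,\ell}$ consist of all $y\in V_\ell(\Delta_i)$, primitive or not, for which $\gamma$ lies in the Cartan algebra modulo $N\Z_\ell$. For $u\in\Q_\ell$ with $m(u):=(\Delta_1\Delta_2-u^2)/4N^2\neq0$, put
\[
L_\ell(u,s)=\sum_{j=0}^v\epsilon_{m(u)}(\ell^j)\,\ell^{(v-j)s},\qquad v=\ord_\ell m(u),
\]
which is zero if $v<0$. Let $\rho_\ell^\flat$ and $\nu_\ell^\flat$ be the functions attached to $\Delta_1/\ell^2$ and $\Delta_2/\ell^2$, taken to be zero unless both are discriminants.

\begin{lemma}\label{local}
We have $\rho_\ell(u)=L_\ell(u,0)+\ell\rho_\ell^\flat(u/\ell^2)$. If $B_t$ is ramified at $q\nmid N$, then
\[
\nu_q(t)=L_q'(t,0)/\log q+q\,\nu_q^\flat(t/q^2).
\]
\end{lemma}

\begin{proof}
Suppose first that $\ell\nmid\Delta_1$; the case $\ell\nmid\Delta_2$ is symmetric. The group $U_\ell$ is transitive on $\Omega_{1,\ell}$ with stabiliser $\cO^\times$, where $\cO=\Z_\ell[\gamma_1]$ is \'etale. Write $M_2(\Z_\ell)=\cO\oplus\cO\sigma$ and $\gamma_2=\alpha+N\beta\sigma$. The value $u$ determines $\alpha$, which is integral when $m(u)$ is, and $\beta\in\cO$ must have norm $m(u)/\Delta_1$. The stabiliser multiplies $\beta$ by all units of norm one, and every unit of $\Z_\ell$ is a norm. So $\rho_\ell(u)$ counts the ideals of $\cO$ of norm $m(u)\Z_\ell$, and equals $L_\ell(u,0)$.

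Suppose next that $\ell$ divides both $\Delta_i$, so $\ell\nmid N$. We may assume that $m(u)\in\Z_\ell$ and that $B_u$ is split, as otherwise all terms vanish. Then $\rho_\ell(u)$ counts the maximal orders containing $\Z_\ell[\gamma_1,\gamma_2]$, an order of reduced discriminant $m(u)\Z_\ell$. There is one if $m(u)$ is a unit.

Otherwise they form a non-empty finite subtree of the Bruhat--Tits tree. At each vertex, the $\gamma_i$ are scalar plus nilpotent modulo $\ell$ and do not generate $M_2(\F_\ell)$. So they have $\ell+1$ common eigenlines if both are scalar, and exactly one if not. The subtree thus has $\rho_\ell^\flat(u/\ell^2)$ vertices of valency $\ell+1$, and the rest have valency one. Such a tree has $2+\ell\rho_\ell^\flat(u/\ell^2)$ vertices.

For the second formula we must integrate $L_q(t+2z,0)$ over $z\in\Z_q$ against $d^\times z$. Put $m=(\Delta_1\Delta_2-t^2)/4$ and $v=\ord_qm\geq1$. The invariant of $B_{t+2z}$ is $\chi(z)=(\Delta_1,z^2+tz-m)_q$. The substitution $z\mapsto-m/z$ multiplies the quadratic by $-m/z^2$. Since $(\Delta_1,-m)_q=-1$,
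\[
\chi(-m/z)=-\chi(z).
\]
Also $\chi(z)=1$ for $z\notin\Z_q$, because the integral elements of a division algebra over $\Q_q$ form a ring.

If $q\nmid\Delta_i$ for some $i$, the integrand is $(1+\chi)/2$. It vanishes for $\ord z>v$, and $\chi$ integrates to zero over $0\le\ord z\le v$. The integral is $(v+1)/2$, with $v$ odd. If $q$ divides both $\Delta_i$, then $q\mid t$. On units both $\chi$ and the integrand equal $1$, and on $q\Z_q$ the integrand is $1+\chi$. It vanishes for $\ord z\ge v$, and $\chi$ integrates to zero over $0<\ord z<v$. The integral is $v$. In both cases this is $L_q'(t,0)/\log q$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
First take the terms with $t^2<\Delta_1\Delta_2$, for the sets $\Omega_i$ above. At $p\mid N_\ns$ the multiplicity in Proposition \ref{smooth} is again $L_p'(t,0)/\log p$. Moreover $\prod_\ell L_\ell(t,s)=\sum_{dd'=m(t)}\epsilon_{m(t)}(d')d^s$, so
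\[
J(\Delta_1,\Delta_2)=\sum_{t^2<\Delta_1\Delta_2}\ \sum_qL_q'(t,0)\prod_{\ell\ne q}L_\ell(t,0).
\]
A summand vanishes unless $B_t\simeq B_{q\infty}$. Iterating Lemma \ref{local} shows that our terms add up to
\[
\frac12\sum_ff\,J(\Delta_1/f^2,\Delta_2/f^2).
\]
The terms are additive in each $\Omega_{i,\ell}$, and their sum is unchanged when $\Omega_i$ is multiplied by an integer. The imprimitive part of $V_\ell(\Delta)$ is $\ell V_\ell(\Delta/\ell^2)$, or is empty if $\Delta/\ell^2$ is not a discriminant. The primitive parts define the divisors $Z_i=(2/w_i)P_{\Delta_i}$. M\"obius inversion in each variable now gives the first term of the theorem.

A term with $t^2=\Delta_1\Delta_2$ occurs at $q$ only if the two orders agree away from $q$. Then $\Delta_2=q^{2a}\Delta_1$ with $a\ge1$, so $q\nmid N$ and $w_2=2$. Work on the cover used in Proposition \ref{global}, and fix a geometric point above $Z_1$. These terms pair it with the lifts of its reduction that have the same CM field and the conductor of $\Delta_2$. Those lifts form one Galois orbit over $W[1/q]$, of size $e$ say.

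The parameter of each differs from that of the fixed point by an element of valuation $1/e$. In the supersingular case this follows from (G2), since the fixed point has smaller degree. In the ordinary case the Serre--Tate parameters are roots of unity of different $q$-power orders. So each point contributes $1$, and the contribution to $\langle Z_1,Z_2\rangle_q$ is $\deg Z_1=2h(\Delta_1)/w_1$. This gives the second term. \qed

\section{The minimal regular model of $X_\ns^+(p^n)$}\label{model}

This section proves Theorem \ref{A}. From now on $p$ is odd, $W=W(\overline\F_p)$, and $U_p$ is the normaliser of a non-split Cartan subgroup modulo $p^n$. Its index is $d=p^{2n-1}(p-1)/2$. Put
\[
\kappa=\frac1{p^{2n-2}(p^2-1)},\qquad h_k=\kappa\,(1+p^{2k-1}).
\]

\subsection{Heegner sections}
Work on the deformation space at level $U_p$ of a supersingular curve $E$. Each primitive orbit $\Omega$ gives a prime divisor $P=Z(x,\Omega)$, with a depth $k$ and an invariant $\theta$. For depth $n$ it is a section $H_\cO$, the canonical lift of $\cO=\Z_p[x]$ with its own Cartan structure. Every subring $\cO\simeq\Z_{p^2}$ of $R_E$ gives such a section. As in the proof of Proposition \ref{smooth}, two such subrings generate the same order of level $k$ exactly when $b(t)\ge2k-1$.

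\begin{lemma}\label{probe}
For two such prime divisors, the measure \eqref{meas} has total mass
\begin{equation}\label{total}
\tfrac12\kappa(p+1)^2\,\theta_1\theta_2\deg P_1\deg P_2 .
\end{equation}
Let $P$ have depth $k$, and if $k=n$ assume that $b(t)<2n$. Then
\[
\frac{P\cdot H_\cO}{\deg P}=\begin{cases}\theta h_1&\text{if }k=0,\\ \kappa\,(1+p^{\min(b(t),2k)})&\text{if }k\ge1.\end{cases}
\]
\end{lemma}

\begin{proof}
Counting points modulo $p$, the primitive part of $V_p(\Delta)$ has volume $1-p^{-1}$ if $p\nmid\Delta$, and $1-p^{-2}$ otherwise. By \eqref{deg}, its divisor at level one has degree $1$ if $p\nmid\Delta$. Otherwise the degree is $p^{a-1}(p+1)$ or $2p^a$, for an inert or a ramified field respectively. In each case the ratio of volume to degree is $\theta(p^2-1)/2p$. Hence $\vol\Omega=\theta(p^2-1)\deg P/(2pd)$, which gives \eqref{total}.

It remains to average $|t-u|^{-1}$ when $y_2$ has depth $n$. The valuation of $\Delta_1\Delta_2-u^2$ is twice that of the component of $y_1$ orthogonal to $y_2$. So it is $2k$ if $k<n$, and at least $2n$ if $k=n$. As $b(t)$ is odd or infinite, $\ord_p(t^2-u^2)=\min(b(t),2k)$. For $k=0$ the average is therefore $1$. For $k\ge1$, one of $t\pm u$ is a unit, and the symmetry $y_2\mapsto-y_2$ gives the average $\frac12(1+p^{\min(b(t),2k)})$.
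\end{proof}

\subsection{A numerical criterion for regularity}
On a normal model we use Mumford's intersection product, defined by pulling divisors back to a resolution so that they are orthogonal to the exceptional curves. The next lemma rests on standard facts about adjunction on normal surfaces, which we reprove.

\begin{lemma}\label{adj}
Let $\cR$ be a normal projective model over $W$ of a smooth, geometrically connected curve of genus $g$, with components $C_v$ of multiplicities $N_v$. Suppose that two components meet in at most one point, and that no three have a common point. Then
\[
2g-2\ \ge\ -2\sum_vN_v+\sum_{\{v,w\}}(N_v+N_w)\max(1,C_v\cdot C_w),
\]
where $\{v,w\}$ runs over the pairs that meet. If equality holds and all these $C_v\cdot C_w$ are at least $1$, then $\cR$ is regular and each $C_v$ is isomorphic to $\PP^1$.
\end{lemma}

\begin{proof}
Let $f$ be the minimal resolution, with canonical divisor $\tilde K$, so that $\tilde K\cdot E\ge0$ for each exceptional curve $E$. Recall that an exceptional $\Q$-divisor $D$ with all $D\cdot E\le0$ is effective, and that above each point it is zero or has full support.

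For a component $C$ write $f^*(K+C)=\tilde K+\tilde C+\sum_xD_x$, with $D_x$ lying above $x$, and put $\delta_x=D_x\cdot\tilde C$. Then
\[
(K+C)\cdot C=2p_a(\tilde C)-2+\sum_x\delta_x .
\]
By the fact just recalled, $\delta_x\ge0$, with strict inequality at each singular point of $\cR$ on $C$.

If $C$ meets $C'$ at $x$, we claim that $\delta_x+C\cdot C'\ge1$. This is clear if $\tilde C$ meets $\tilde C'$. Otherwise let $Y$ be a shortest chain of exceptional curves linking them, and let $D$ be the part above $x$ of $f^*(K+C+C')-\tilde K-\tilde C-\tilde C'$. For $E$ above $x$ we have $(\tilde K+\tilde C+\tilde C'+Y)\cdot E\ge0$, because each curve of $Y$ has two neighbours. So $(D-Y)\cdot E\le0$, whence $D\ge Y$ and $\delta_x+C\cdot C'=D\cdot\tilde C\ge1$.

Now insert these bounds in $2g-2=\sum_vN_v\,(K+\sum_wC_w)\cdot C_v$. In the stated case of equality, all $\delta_x$ and all $p_a(\tilde C_v)$ vanish.
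\end{proof}

\subsection{Auxiliary level four}
A connected component $X(4)$ of the modular curve of full level $4$ over $W$ is a $\PP^1$ with $6$ cusps and $2(p-1)$ supersingular points. It is a Galois cover of the $j$-line, with group $G$ of order $24$. Let $X'$ be the geometrically connected curve obtained by adding the level $U_p$, and let $\cK'$ be the normalisation of $X(4)$ in $X'$. Let $\cX'$ be the smooth fine moduli scheme of \cite[\S2.2]{LSV} for this level. Above each supersingular point, its components are indexed by the orders of level $n$, and $H_\cO$ meets the one indexed by $\cO+p^{n-1}R_E$.

Let $W[[z]]$ be the complete local ring of $X(4)$ at a cusp. The $p^n$-torsion of the Tate curve generates $W[\zeta][[z^{1/p^n}]]$, with $\zeta$ of order $p^n$. The Galois group is the stabiliser of a primitive covector. The Cartan subgroup is simply transitive on such covectors, so the Galois group is transitive on Cartan structures, with stabiliser of order two. Hence $\cK'$ has a single point above the cusp, with ring
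\begin{equation}\label{cusp}
W[\zeta+\zeta^{-1}][[z^{1/p^n}]].
\end{equation}
It follows that the special fibre of $\cK'$ has one component $I$, of multiplicity $N_I=p^{n-1}(p-1)/2$. Its normalisation is purely inseparable over $X(4)_{\overline\F_p}$, so $I$ is unibranch. The map $X'\to X(4)$ is ramified only at the cusps, with index $p^n$, so the genus of $X'$ satisfies
\begin{equation}\label{genus}
2g'-2=4d-6N_I .
\end{equation}

\begin{prop}\label{fine}
There is a regular model $\cR'\to\cK'$ containing $\cX'$, on which $G$ acts. Its components are $I$ and, above each supersingular point, a curve $C_S$ of multiplicity $p^{n-k}$ for each order $S$ of level $k\le n$. All are isomorphic to $\PP^1$. Each $C_S$ of level $k\ge2$ crosses its parent transversally at one point, and each $C_S$ of level one meets $I$ at one point with multiplicity $2$. There are no other intersections.
\end{prop}

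\begin{proof}
\emph{The tree.} Choose a regular model $\cY\to\cK'$ with strict normal crossings that contains $\cX'$. The complete local ring of $\cK'$ at a supersingular point is the ring of invariants of a finite group in a regular local ring. Its class group thus has finite exponent. A loop in the exceptional fibre would give this class group a subquotient $\overline\F_p^\times$, so there is none (compare \cite{Lor}). As $I$ is unibranch, $I$ and the components above this point form a tree with root $I$.

Give the edge $vw$ the length $1/(N_vN_w)$. Let $\hgt$ be the distance from $I$, and let $v\wedge w$ be the point where the paths from $I$ to $v$ and to $w$ separate. The intersection of $\sum_w\varphi(w)N_wC_w$ with $N_vC_v$ is the sum of the outgoing slopes of $\varphi$ at $v$. For a horizontal divisor $P$ through our point put $\mu_P(v)=N_v\,P\cdot C_v$, a measure of mass $\deg P$. The pull-back of $P$ from $\cK'$ then has vertical part given by $\varphi(w)=\sum_v\mu_P(v)\hgt(v\wedge w)$. Therefore
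\begin{equation}\label{green}
(P\cdot Q)_{\cK'}=(P\cdot Q)_{\cY}+\sum_{v,w}\mu_P(v)\mu_Q(w)\hgt(v\wedge w).
\end{equation}

Apply this to Heegner sections with $b(t)=2k-1$ and $k\le n$. They are disjoint on $\cY$ by Proposition \ref{smooth}, so Lemma \ref{probe} gives $\hgt(v\wedge w)=h_k$ for the components that they meet. This determines the subtree spanned by $I$ and the components of $\cX'$. Its leaves are the orders of level $n$, at height $h_n$. Its branch vertices correspond to the orders of level $k<n$, at height $h_k$. The segments between these vertices have lengths
\[
h_1=\frac1{p^{2n-2}(p-1)},\qquad h_{k+1}-h_k=\frac1{p^{2n-2k-1}} .
\]

Contract every component of $\cY$ except $I$, these leaves and these branch vertices. This is possible over $W$ by \cite[\S6.7]{BLR}, and gives a normal projective model $\cR'$. It does not depend on $\cY$, since a further blow-up only subdivides an edge or attaches a new one. So $G$ acts on it. Two components of $\cR'$ meet exactly when they are the ends of a segment. They then meet in one point, which lies on no third component. The pull-back of $N_vC_v$ to $\cY$ is given by a function that is linear along the segment, so a segment of length $l$ has
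\[
C_v\cdot C_w=1/(N_vN_w\,l).
\]

\emph{The multiplicities.} Lemma \ref{adj} now gives $2g'-2\ge\Phi$, where
\[
\Phi=-2\sum_vN_v+\sum_{\text{segments }vw}(N_v+N_w)\max\Big(1,\frac1{N_vN_w\,l}\Big).
\]
We know $N_I$, and the leaves have multiplicity one. Regard the other $N_v$ as positive real variables. Let $v$ have level $k<n$, put $a=p^{n-k}$, and suppose that its $p^2$ children have the value $a/p$. If its parent has the value $N'$, the terms involving $x=N_v$ are
\[
-2x+p^2\Big(x+\frac ap\Big)\max\Big(1,\frac ax\Big)+(x+N')\max\Big(1,\frac1{xN'l}\Big),\qquad\text{with }\frac1l\le pa^2 .
\]
The last term has derivative $1$ or $-1/(x^2l)$. For $x<a$ the middle term is decreasing, so the total derivative is negative. For $x>a$ the total derivative exceeds $p^2-p-2>0$. So $x=a$ is the strict minimum, whatever $N'$ is. Working from the leaves towards the root, we see that $\Phi$ has its unique minimum at $N_v=p^{n-k}$.

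At these values $1/(N_vN_wl)$ is $2$ on the segments at $I$ and $1$ on the others. A vertex of level $k$, together with the segment to its parent, contributes $(p-1)p^{n-k}$. The minimum is thus
\[
-2N_I+2(p-1)\sum_{k=1}^np^{2k-2}(p-1)p^{n-k}=4d-6N_I .
\]
By \eqref{genus} this is $2g'-2$. So the true multiplicities are $p^{n-k}$, equality holds in Lemma \ref{adj}, and the proposition follows.
\end{proof}

Put $\cR=\cR'/G$, and let $\bar I$ and $\bar C_E$ be the images of $I$ and of a component of level one. As $I$ is orthogonal to the fibre, $N_II^2=-2p^{n-1}\cdot2(p-1)$, so $I^2=-8$. The group $G$ acts faithfully on $I$. Hence $\bar I$ has multiplicity $N_I$, and
\begin{equation}\label{third}
\bar I^2=-1/3 .
\end{equation}

\subsection{Proof of Theorem \ref{A}}
Let $p\ge5$, so that $G$ acts tamely. The argument for \eqref{cusp} shows that $\cR$ is regular at the cusp. The other non-trivial stabilisers have order $2$ or $3$, and lie above $j=1728$ or $j=0$.

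\emph{Points off $I$.} Let $E$ be supersingular with $r=r_E>1$, and let $\omega$ generate $\Aut(E)$. Then $r\mid p+1$ and $\cO=\Z_p[\omega]\simeq\Z_{p^2}$. The orders of level $k$ are the conjugates of $\cO+p^{k-1}R_E$ by $1+\beta\Pi$, with $\beta\in\cO/p^{k-1}$, and $\omega$ multiplies $\beta$ by $\omega^2$. So the stabiliser $\Aut(E)/\{\pm1\}$ fixes one component of each level and permutes the others freely.

It acts faithfully on each fixed component. For $k<n$ this holds because it moves the children. For $k=n$ it holds because the component is reduced and the action is tame. There are therefore two fixed points on each fixed component. Off $I$, these are the nodes between consecutive fixed components and one point of $\cX'$, where the quotient $\cX_\ns^+(p^n)$ is smooth.

At the fixed node between levels $k-1$ and $k$, choose equations $\xi,\xi'$ of the two branches that are eigenvectors, with characters $\chi,\chi'$. Since $p$ is a unit times $(\xi^p\xi')^{p^{n-k}}$, we get $\chi'=\chi^{-p}=\chi$. Blow up the $G$-orbit of this node. The stabiliser fixes the exceptional line pointwise, so the new quotient is regular along it. The image of the line has self-intersection $-r$ and multiplicity $p^{n-k}(p+1)/r$.

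\emph{Points on $I$.} The curve $\bar I\simeq\PP^1$ contains at most two singular points. They are tame cyclic quotient singularities of orders $2$ and $3$, for which $I$ is a coordinate axis. Resolving the first, if present, lowers $\bar I^2$ by $1/2$. The second is resolved either by one $(-3)$-curve, which lowers $\bar I^2$ by $1/3$, or by two $(-2)$-curves, which lower it by $2/3$.

The outcome must be an integer. By \eqref{third}, there is exactly one singular point, and it is of the last kind. The resolution thus contains a chain of smooth rational curves with self-intersections $-1,-2,-2$, starting with $\bar I$. This chain contracts to a regular point.

Let $\cM$ be the model obtained by these blow-ups and by contracting $\bar I$. It is regular and satisfies (a) and (c). Since $\bar C_E\cdot\bar I=2/r_E$, formula \eqref{third} gives (b).

\emph{Minimality.} Each component $C$ is orthogonal to the fibre, and this determines $C^2$. For level $k\ge2$, the number $-C^2$ is one of $p$, $2p$, $(p+1)/r_E$ and $2(p+1)/r_E$. For level one it is $\sum_{E'\ne E}12/(r_Er_{E'})$, to which $p$ or $(p+1)/r_E$ is added when $n\ge2$. Every term listed is at least $2$, so no component has self-intersection $-1$. \qed

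\section{Intersections in the bad fibre}\label{bad}

It remains to locate the CM points on $\cM$ and to compare their intersections with those on the Katz--Mazur model.

\subsection{Reduction of CM points}
Formula \eqref{green} also holds with $\cR'$ in place of $\cY$, by the same proof. Let $P=Z(x,\Omega)$ be a supersingular prime divisor of depth $k<n$. It specialises to one point of $\cR'$, so $\mu_P$ is supported on the ends of one segment. Let $\tau$ be its barycentre. By Proposition \ref{smooth}, $P$ meets no Heegner section on $\cR'$. Hence
\[
(P\cdot H_\cO)_{\cK'}=\deg P\cdot\hgt(\tau\wedge v_\cO),
\]
where $v_\cO$ is the leaf met by $H_\cO$. These numbers determine $\tau$, and Lemma \ref{probe} gives the following.
\begin{itemize}
\item If $k=0$, then $\hgt\tau=\theta h_1$. So $P$ passes through the point where $I$ meets the component of level one, and $\mu_P/\deg P$ gives these two components the weights $1-\theta$ and $\theta$.
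\item If $0<k<n$, then $\tau$ lies at height $\kappa(1+p^{2k})$ on the path to $v_{\Z_p[x]}$. So $P$ passes through the node between the orders of levels $k$ and $k+1$ containing $x$, with weights $p/(p+1)$ and $1/(p+1)$.
\end{itemize}
Ordinary points meet only $I$, and points of depth $n$ lie in $\cX'$. Thus points of different depths never meet, on $\cR'$ or on $\cM$. Two supersingular points of the same depth $k$ meet on $\cR'$ only if $b(t)>2k$.

\subsection{Proof of Theorem \ref{C}(c)}
Let $P_1,P_2$ be supersingular of depth $k$, with $b(t)>2k$. The double sum in \eqref{green} is $\deg P_1\deg P_2$ times
\[
\theta_1\theta_2h_1\quad(k=0),\qquad h_k+\frac{h_{k+1}-h_k}{(p+1)^2}\quad(0<k<n),\qquad h_n\quad(k=n).
\]
In each case this is $c_k$ times the mass \eqref{total}. By Proposition \ref{ss}, the local multiplicity on $\cR'$ is therefore $\nu_p(t,c_k)$. At ordinary points $\cR'$ and $\cK'$ coincide. The count in Proposition \ref{global} now gives the intersection number $\frac12\sum_{b(t)>2k}M_p(t)\nu_p(t,c_k)$ on $\cR$.

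We pass from $\cR$ to $\cM$. Nothing changes for $k=n$. For $k=0$, contracting $\bar I$ adds $3(Z_1\cdot\bar I)(Z_2\cdot\bar I)$, by \eqref{third}. Since $Z_i\cdot\bar I=(1-\theta_i)\deg Z_i/N_I$, this is $\Xi_0$.

Let $0<k<n$. The weights above show that $P$ meets each branch of its node with multiplicity $\deg P/(p^{n-k-1}(p+1))$. As $P$ is unibranch, this is also its multiplicity at the node. The node is blown up exactly when $r=r_E>1$ and $x\in\Z_p[\omega]+p^kR_E$. By (G1), this says that the deformation parameter $T$ centred at the lift of $\omega$ satisfies $\ord_pT\ge k+1$. Since $j-j_0$ is a unit times $T^r$, the condition is $\ord_p(j-j_0)\ge r(k+1)$.

Above a supersingular $j_0$ there are $24/r$ such nodes, and the pull-back of $Z_i$ has degree $r\deg_{j_0}Z_i$ at each. A blow-up lowers an intersection number by the product of the two multiplicities. Summing over the nodes and dividing by $24$ gives $\Xi_k$. \qed

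\begin{example}
For $n=1$ this computation does not use $p\geq5$. When $p^n=3$, contracting $\bar I$ leaves only the component of $\cX_\ns^+(3)$, so the result is the model $\PP^1$ of \cite{LSV}. The rational CM points of discriminants $-3$, $-8$, $-11$ have depth $0$, with $\theta=\frac13,0,0$. For each pair the sum over $t$ is empty, and $\Xi_0=3(1-\theta_1)(1-\theta_2)$. The multiplicities at $3$ are thus $2$ for $(-3,-8)$, $2$ for $(-3,-11)$, and $3$ for $(-8,-11)$. These are the exponents recorded in \cite[Table 1]{LSV}.
\end{example}

\end{document}
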